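\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathscr W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dt}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Incompressible Sobolev extensions]{Incompressible and neo-Hookean Sobolev extensions onto Jordan domains}
\author{Claude}
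\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35; Secondary 30C62, 74B20}
\keywords{Sobolev homeomorphisms, Sobolev extensions, incompressibility, neo-Hookean energy, John domains}

\begin{abstract}
Let $\varphi$ be a homeomorphism of the unit circle onto the boundary of an arbitrary Jordan domain, and let $1<p<\infty$. We give necessary and sufficient conditions for $\varphi$ to extend to an area-preserving $\W^{1,p}$-homeomorphism of the disk, and for it to extend with finite neo-Hookean energy. We also determine the domains for which every $\varphi$ has an area-preserving extension. Among John disks they are singled out by a Minkowski-type integral. The Koch snowflake is such a domain exactly when $p<2\log_2 3-2$, although a positive lower bound for the Jacobian can be achieved for every $p<2$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disk and $\Y\subset\C$ for a bounded Jordan domain. A \emph{boundary map} is a sense-preserving homeomorphism $\varphi\colon\partial\D\to\partial\Y$, and an \emph{extension} of $\varphi$ is a homeomorphism $h\colon\overline\D\to\overline\Y$ that agrees with $\varphi$ on $\partial\D$.

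The existence of Sobolev extensions is by now well understood. There may be none, even in $\W^{1,1}$ \cite{Zh}. For $p<2$ every boundary map has an extension in $\W^{1,p}$ if $\partial\Y$ is rectifiable \cite{KO1}. Koskela, Koski and Onninen \cite{KKO} proved the same for John disks, and a wider class of targets is covered in \cite{BJKXZ}. Koski, Onninen and Xu \cite{KOX} showed that for $1<p<\infty$ a given $\varphi$ has a $\W^{1,p}$-extension if and only if
\begin{equation}\label{eq:douglas}
\int_{\partial\D}\int_{\partial\D}\frac{d_\Y(\varphi(x),\varphi(x'))^p}{\abs{x-x'}^p}\dt x\dt x'<\infty ,
\end{equation}
where $d_\Y$ is the internal distance. The case $p=1$ is settled in \cite{KLZZ}.

These works are motivated by the need for an admissible deformation in the displacement problem of Nonlinear Elasticity. A Sobolev homeomorphism, however, need not be admissible. An elastic material is either \emph{incompressible}, which means that $J_h=\det Dh=1$, or has an energy that blows up under compression. The model case is the \emph{neo-Hookean energy}
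\[
\mathcal E_{p,q}[h]=\int_\D\big(\abs{Dh}^p+J_h^{-q}\big)\dt z,\qquad J_h>0\ \text{a.e.}
\]
Ball's existence theory \cite{Ba1,Ba2} assumes that some deformation of finite energy is available, and so does later work such as \cite{IOPR}.

\begin{question}\label{q:main}
Which boundary maps have an incompressible extension in $\W^{1,p}$? Which have an extension of finite neo-Hookean energy? For which $\Y$ does every boundary map have an incompressible extension in $\W^{1,p}$?
\end{question}

Smooth data are covered by the theory of Dacorogna and Moser \cite{DM}, and bi-Lipschitz data by a theorem of Prasolov \cite{Pr}. Related results concern bi-Sobolev extensions of circle homeomorphisms \cite{KO2} and lower bounds for the Jacobian under identity boundary values \cite{FK}. We answer all three parts of Question~\ref{q:main} for $1<p<\infty$, with no assumption on the Jordan domain $\Y$.

Incompressibility brings in a new geometric quantity. The image of a small half disk must have small area, so the image of the half circle has to follow the details of $\partial\Y$. Fix $w_\circ\in\Y$ and let $d(w)=\dist(w,\partial\Y)$. The \emph{sector} of a closed arc $\Gamma\subset\partial\Y$ is the union of the hyperbolic rays from $w_\circ$ to the points of $\Gamma$. For $a>0$ put
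\[
\Lambda_p(\Gamma,a)=\inf_\gamma\int_\gamma d(w)^{1-p}\,\abs{\mathrm dw}.
\]
Here $\gamma\subset\Y$ is a rectifiable curve in the sector that joins its two bounding rays and \emph{cuts off area at most $a$}. That is, the points of the sector that can be joined to $\Gamma$ within the sector without meeting $\gamma$ form a set of area at most $a$. For $\Gamma=\partial\Y$ we use Jordan curves $\gamma\subset\Y$ around $w_\circ$ such that the part of $\Y$ outside $\gamma$ has area at most $a$.

\begin{theorem}\label{thm:incompressible}
Let $\Y$ be a Jordan domain of area $\pi$, let $\varphi$ be a boundary map and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\varphi$ has an incompressible extension in $\W^{1,p}(\D,\C)$.
\item $\varphi$ has an extension $g$ such that $g^{-1}\in\W^{1,p}(\Y,\C)$ and
\[
\abs{g(\D\cap B(x,t))}\le Ct^2\qquad\text{for all }x\in\partial\D,\ t>0 .
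\]
\item $\varphi^{-1}$ is the restriction of a map in $\mathscr C(\overline\Y,\C)\cap\W^{1,p}(\Y,\C)$, and
\begin{equation}\label{eq:areadouglas}
\sum_A\abs A^p\,\Lambda_p\big(\varphi(A),\abs A^2\big)<\infty ,
\end{equation}
where $A$ runs over the dyadic arcs of $\partial\D$.
\end{enumerate}
\end{theorem}

This criterion allows us to describe the targets that admit all boundary maps.

\begin{theorem}\label{thm:all}
Let $\Y$ be a Jordan domain of area $\pi$ and let $1<p<\infty$. Every boundary map has an incompressible extension in $\W^{1,p}(\D,\C)$ if and only if
\begin{equation}\label{eq:all}
\sup_R\int_R d(w)^{1-p}\,\abs{\mathrm dw}<\infty
\quad\text{and}\quad
\sum_{n\ge1}2^{-np}\Lambda_p(\partial\Y,4^{-n})<\infty ,
\end{equation}
where $R$ runs over the hyperbolic rays from $w_\circ$.
\end{theorem}

For John disks the answer depends only on $V(t)=\abs{\{w\in\Y: d(w)<t\}}$.

\begin{corollary}\label{cor:john}
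Let $\Y$ be a John disk of area $\pi$ and let $1<p<\infty$. Every boundary map has an incompressible extension in $\W^{1,p}(\D,\C)$ if and only if
\begin{equation}\label{eq:minkowski}
\int_0^1V(t)^{1+p/2}\,\frac{\mathrm dt}{t^{1+p}}<\infty .
\end{equation}
\end{corollary}

If $V(t)\approx t^{2-s}$, then \eqref{eq:minkowski} says that $p<4/s-2$. For the Koch snowflake the threshold is $2\log_23-2\approx1.17$. Thus the theorem of \cite{KKO} fails for incompressible maps, even on quasidisks.

In the compressible case the criterion is simpler. We allow $q=\infty$, in which case $\mathcal E_{p,q}[h]<\infty$ means that $h\in\W^{1,p}$ and $\operatorname{ess\,inf}J_h>0$.

\begin{theorem}\label{thm:neohookean}
Let $\Y$ be a Jordan domain, $1<p<\infty$ and $0<q\le\infty$. Put
\[
r=\frac{p(q+1)}{p+q}\qquad(r=p\ \text{ if }q=\infty).
\]
A boundary map $\varphi$ has a Sobolev extension $h$ with $\mathcal E_{p,q}[h]<\infty$ if and only if it satisfies \eqref{eq:douglas} and $\varphi^{-1}$ is the restriction of a map in $\mathscr C(\overline\Y,\C)\cap\W^{1,r}(\Y,\C)$.
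\end{theorem}

If $\Y$ is a John disk and $p<2$, both conditions hold with $q=\infty$, by \cite{KKO} and \eqref{eq:johninverse} below. Hence every boundary map onto a John disk has a $\W^{1,p}$-extension whose Jacobian is bounded away from zero. The extensions we construct are locally bi-Lipschitz in $\D$. By Theorem~\ref{thm:prasolov}, the disk can be replaced by any Lipschitz Jordan domain of the same area.

All these results come from one construction, Theorem~\ref{thm:layers}. It carries the Whitney squares of $\Y$ into the disk with prescribed areas and prescribed bounds for their diameters. The main difficulty is that an arbitrarily large and branched family of squares may have to be fitted into a single thin cell. We cut such a family open along disjoint slits, lay it out as a system of nested triangles, correct the boundary values by a twist, and close the slits by folding.

Several ingredients are borrowed. The layout is the usual way to draw a stacked triangulation with given face areas, see \cite{BR}. The twist is an area-preserving twist map, as in Hamiltonian dynamics. Hyperbolic geodesics and the Gehring--Hayman theorem enter as in \cite{KOX}, and the maximal function is used as in the proof of Hardy's inequality in \cite{Ha}. For pieces of bounded geometry we rely on \cite{Pr}.

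\section{Definitions}

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. The constant may depend on the fixed data, but not on the vertex, piece or scale at hand. The norm $\abs{\cdot}$ of a matrix is the operator norm.

\begin{definition}
A Jordan domain is an \emph{$L$-disk} if its boundary is, up to scaling, an $L$-bi-Lipschitz image of the unit circle.
\end{definition}

\begin{theorem}[Prasolov {\cite[Theorem 1.1]{Pr}}]\label{thm:prasolov}
Let $\Omega$ and $\Omega'$ be $L$-disks of equal area. Every $L$-bi-Lipschitz map of $\partial\Omega$ onto $\partial\Omega'$ extends to an area-preserving $C(L)$-bi-Lipschitz map of $\overline\Omega$ onto $\overline{\Omega'}$.
\end{theorem}

In \cite{Pr} one of the domains is a square; the form above follows by composition. If the areas differ, scaling gives an extension with constant Jacobian.

We identify $\partial\D$ with $\T=\R/\Z$, and $\abs A$ denotes the length of an arc in $\T$. Near $\partial\D$ we use the area-preserving coordinates
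\begin{equation}\label{eq:polar}
(x,y)\longmapsto(1-y/\pi)^{1/2}e^{2\pi ix},\qquad x\in\T,\quad 0\le y\le1 .
\end{equation}
Let $f\colon\D\to\Y$ be conformal with $f(0)=w_\circ$, extended to a homeomorphism of the closures. Put
\[
F(\xi,\tau)=f\big(e^{2\pi i(\xi+i\tau)}\big),\qquad \psi(\xi)=\varphi^{-1}(F(\xi,0)).
\]
Then $\psi$ is an increasing homeomorphism of $\T$, and vertical lines correspond to hyperbolic rays.

Let $\V$ be the set of points $(j2^{-k},2^{-k})$, $k\ge4$, of $\T\times(0,1/16]$. In each box $I\times[\abs I/2,\abs I]$, with $I$ dyadic, join the midpoint of the bottom side to the two top corners. This gives a triangulation of $\T\times(0,1/16]$ with vertex set $\V$. For $v=(\xi_v,\tau_v)\in\V$ let
\[
I_v=[\xi_v-\tau_v,\xi_v+\tau_v],\qquad S_v=I_v\times[0,2\tau_v],
\]
\[
\delta_v=d(F(v)),\qquad B_v=B(F(v),\delta_v/2).
\]
The triangles at $v$ lie in $S_v$. We say that $u$ is \emph{below} $v$ if $I_u\subset I_v$; equivalently, $u$ can be reached from $v$ along descending edges. By Koebe's distortion theorem, $F$ is uniformly bi-Lipschitz on each triangle at $v$ up to the factor $\delta_v/\tau_v$, adjacent vertices have comparable $\delta_v$, and the balls $B_v$ have bounded overlap.

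\begin{definition}
The domain $\Y$ is a \emph{John disk} if there is $c$ such that each $w\in\Y$ can be joined to $w_\circ$ by a curve on which the length from $w$ to any point $w'$ is at most $c\,d(w')$.
\end{definition}

For a John disk, \cite[Theorem 5.2]{Po} gives $\alpha>0$ such that
\begin{equation}\label{eq:john}
\delta_u\lesssim(\tau_u/\tau_v)^\alpha\delta_v\qquad\text{whenever $u$ is below $v$}.
\end{equation}

\begin{definition}
A \emph{size function} is a function $\ell\colon\V\to(0,\infty)$ such that $\ell(v)\ge\abs{\psi(I_v)}$, $\ell(u)\le\ell(v)$ when $u$ is below $v$, and $\ell(v)\to0$ as $\tau_v\to0$. Its \emph{energy} is
\[
E_p(\ell)=\sum_{v\in\V}\ell(v)^p\delta_v^{2-p}.
\]
It is \emph{packed} if for all arcs $A\subset\T$
\begin{equation}\label{eq:packed}
\sum\big\{\delta_v^2:\ \ell(v)\le\abs A,\ \psi(I_v)\cap A\ne\emptyset\big\}\lesssim\abs A^2 .
\end{equation}
\end{definition}

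The smallest size function is $\ell_\psi(v)=\abs{\psi(I_v)}$.

\subsection*{Layers and pieces}
Fix a size function $\ell$, an even integer $K\ge8$ and $0<\varepsilon\le1/(10K)$. Put $s_n=K^{-n}$. The \emph{level} $n(v)$ of a vertex is defined by
\[
\varepsilon s_{n(v)+1}<\ell(v)\le\varepsilon s_{n(v)} .
\]
Let $\Theta$ be affine on each triangle, with $\Theta(v)=2^{-n(v)}$. It is non-decreasing in $\tau$ and tends to zero with $\tau$. Let $n_0\ge1$ exceed the levels in the top row of $\V$. For $n\ge n_0$ the set
\[
C_n=\{\Theta=\tfrac32\,2^{-n}\}
\]
contains no point of $\V$ and meets each vertical line in a point or a segment. It is therefore a polygonal Jordan curve along which $\xi$ is monotone.

The closed annulus between $C_n$ and $C_{n+1}$ is the \emph{$n$-th layer}. The triangles cut it into convex polygons with at most five sides, called \emph{pieces}. Two pieces are \emph{neighbours} if they share a vertex; each piece has a bounded number of neighbours. For a piece $P$ let $P^\sharp$ be the regular polygon with unit sides and the same number of vertices. Let $\Pi_P\colon P^\sharp\to P$ take vertices to vertices and the centre to the barycentre of the vertices, and be affine on each triangle spanned by the centre and a side.

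Suppose that $P$ lies in the $n$-th layer and in the triangle $\Delta$. Then $\Delta$ has a vertex of level at least $n$ and a vertex of level at most $n$. Let $n_*$ be the least level of a vertex of $\Delta$. Put $t_P=2^{n_*-n}$, and let $\delta_P=\delta_v$ for some vertex $v$ of $\Delta$. We claim that
\begin{equation}\label{eq:chart}
\abs{D(F\circ\Pi_P)}\lesssim\delta_P,\qquad J_{F\circ\Pi_P}\gtrsim t_P^3\,\delta_P^2 .
\end{equation}
To see this, scale $\Delta$ to unit size. Then $\abs{\nabla\Theta}\lesssim2^{-n_*}$, while the values of $\Theta$ on $C_n$ and $C_{n+1}$ differ from each other and from all vertex values by at least $2^{-n-2}$. Hence the sides of $P$, and the sines of its angles, are $\gtrsim t_P$. So each triangle spanned by a side and the barycentre has area $\gtrsim t_P^3$.

\section{Proofs of the extension results}

We deduce the main results from the following theorem, which is proved in Section~\ref{sec:layers}. An \emph{$n$-arc} is an arc of $\T$ between consecutive points of $s_n\Z$. For an $n$-arc $A$ let $\mathcal P(A)$ be the set of pieces of the $n$-th layer that meet $\psi^{-1}(A)\times\R$.

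\begin{theorem}\label{thm:layers}
There is an absolute constant $c_0>0$ with the following property. Let each piece $P$ of the layers $n\ge n_0$ be given a mass $a(P)>0$. Suppose that neighbours have comparable masses and that
\begin{equation}\label{eq:masses}
\sum_{P\in\mathcal P(A)}a(P)\le c_0s_n^2\qquad\text{for every $n$-arc $A$, $n\ge n_0$}.
\end{equation}
Then there is a homeomorphism $G$ of the closed annulus between $\T\times\{0\}$ and $C_{n_0}$ onto a region $\{0\le y\le g_{n_0}(x)\}$, with $g_{n_0}$ Lipschitz and $0<g_{n_0}\le1$, such that $G(\xi,0)=(\psi(\xi),0)$. On each piece $P$ of the $n$-th layer, $G\circ\Pi_P$ is Lipschitz and
\[
\abs{D(G\circ\Pi_P)}\lesssim s_n,\qquad J_{G\circ\Pi_P}=a(P)/\abs{P^\sharp}\quad\text{a.e.}
\]
Moreover, $G$ is bi-Lipschitz on $C_{n_0}$.
\end{theorem}

The theorem produces extensions as follows. Let $\Phi_P\colon P^\sharp\to F(P)$ be bi-Lipschitz maps that agree with $F\circ\Pi_P$ on $\partial P^\sharp$ and satisfy the bounds \eqref{eq:chart}. In the coordinates \eqref{eq:polar}, define $h$ by $h\circ G\circ\Pi_P=\Phi_P$. The remaining central parts of $\D$ and $\Y$ are $L$-disks for some $L$, and we fill them in by Theorem~\ref{thm:prasolov}, with constant Jacobian. The result is an extension of $\varphi$.

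A Lipschitz homeomorphism with constant Jacobian is quasiconformal, and its inverse has bounded derivative. The images of the edges have finite length, so they are removable for continuous maps with bounded derivative. Hence $h$ is locally bi-Lipschitz in $\D$. On the set $G(P)$, which has area $a(P)$,
\begin{equation}\label{eq:hbounds}
\abs{Dh}\lesssim\frac{s_n\delta_P}{a(P)},\qquad J_h\gtrsim\frac{t_P^3\,\delta_P^2}{a(P)} .
\end{equation}

\medskip
\emph{Step 1.} We first relate size functions to Sobolev norms.

\begin{lemma}\label{lem:crossing}
Let $E\subset\T\times[0,\infty]$ be a continuum that meets $S_v$ and has diameter at least $\tau_v$. Then $F(E)$ contains a continuum of diameter at least $\delta_v/C$ that lies in $CB_v$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Passing to a subcontinuum, we may assume that $\diam E\approx\tau_v$. If $E$ comes within distance $\tau_v/2$ of $v$, the claim follows from Koebe's theorem. Otherwise take a disk about $v$ of radius $c\tau_v$, with $c$ so small that for some $c'>0$ its image lies in $B(F(v),c'\delta_v)$ while $F(E)$ avoids $B(F(v),2c'\delta_v)$. The curves that join this disk to $E$ in the half cylinder have modulus $\gtrsim1$, and so do their images. The upper bound for the modulus of curves crossing an annulus now gives $\dist(F(v),F(E))\lesssim\delta_v$ and $\diam F(E)\gtrsim\delta_v$. A suitable subcontinuum of $F(E)$ has the required properties.
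\end{proof}

We shall also use the following consequence of the maximal theorem. Let $1<p<\infty$ and $0\le H\in L^p(\C)$, and let $\lambda_v\ge0$. Then
\begin{equation}\label{eq:maximal}
\lambda_v\delta_v\lesssim\int_{CB_v}H\ \text{ for all but finitely many }v
\ \Longrightarrow\ \sum_v\lambda_v^p\delta_v^{2-p}<\infty .
\end{equation}
Indeed, the hypothesis gives $\lambda_v/\delta_v\lesssim MH$ on $B_v$, and these balls have bounded overlap.

\begin{lemma}\label{lem:inverse}
Let $1<p<\infty$. The map $\varphi^{-1}$ is the restriction of some $U\in\mathscr C(\overline\Y,\C)\cap\W^{1,p}(\Y,\C)$ if and only if $E_p(\ell_\psi)<\infty$.
\end{lemma}

\begin{proof}
If $E_p(\ell_\psi)<\infty$, interpolate the values $\varphi^{-1}(F(\xi_v,0))\in\C$ affinely on the triangles and compose with $F^{-1}$. The gradient near $F(v)$ is $\lesssim\ell_\psi(v)/\delta_v$. Any Lipschitz extension to the central part of $\Y$ completes $U$.

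Conversely, let $U$ be given and let $\tau_v$ be small. Take a point $x_0\in\partial\D\subset\C$ of the arc $\psi(I_v)$ and put $u=\operatorname{Im}(\overline{x_0}\,U)$. On $F(I_v\times\{0\})$ this function takes all values in an interval of length $\gtrsim\ell_\psi(v)$. For such a value $t$, the set $\{u=t\}$ meets $\partial\Y$ in exactly two points, one over $I_v$ and one near $\varphi(-x_0)$. It separates the two boundary arcs between these points, so it contains a continuum joining them. By Lemma~\ref{lem:crossing} it has length $\gtrsim\delta_v$ in $CB_v\cap\Y$. The coarea formula \cite{MSZ} yields
\[
\ell_\psi(v)\,\delta_v\lesssim\int_{CB_v\cap\Y}\abs{DU},
\]
and \eqref{eq:maximal} applies.
\end{proof}

Finally, let $h\in\W^{1,1}(\D,\C)$ be an extension with $J_h>0$ a.e. By \cite[Theorem 1.2]{HK}, the inverse belongs to $\W^{1,1}_{\rm loc}$ and its derivative vanishes a.e.\ where its Jacobian does. It is differentiable a.e., and a change of variables on the set where it is differentiable with positive Jacobian gives
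\begin{equation}\label{eq:inverse}
\int_\Y\abs{Dh^{-1}}^r\le\int_\D\abs{Dh}^rJ_h^{1-r},\qquad r\ge1 .
\end{equation}

\medskip
\emph{Step 2.} We prove Theorem~\ref{thm:incompressible} by showing that each of (a), (b) and (c) is equivalent to
\begin{enumerate}
\item[(d)] there is a packed size function $\ell$ with $E_p(\ell)<\infty$.
\end{enumerate}

\begin{proof}[Proof that {\rm(d)} implies {\rm(a)}]
Let $\rho$ be the graph distance on $\V$, and put
\[
\tilde\ell(v)=\sup_{u\in\V}K^{-\rho(u,v)}\ell(u).
\]
The number of vertices at distance $k$ from $u$ is at most $C^k$, and $\delta_v$ changes by a bounded factor along each edge. Hence $E_p(\tilde\ell)\lesssim E_p(\ell)$ if $K$ is large. Also $\tilde\ell\ge\ell$, so $\tilde\ell$ satisfies \eqref{eq:packed}, and $\tilde\ell(v)\to0$ as $\tau_v\to0$.

To check monotonicity, suppose that $v$ equals $v'$ or is an upper neighbour of $v'$, and that $u'$ is adjacent to $v'$. Inspection of the triangulation shows that $u'$, or one of its upper neighbours, is at distance at most one from $v$. So any path from $v'$ can be shadowed from above by a path from $v$ that is no longer, and $\tilde\ell(v')\le\tilde\ell(v)$.

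We may thus replace $\ell$ by $\tilde\ell$. The levels of adjacent vertices then differ by at most one, and $t_P\ge1/2$ for all pieces. By \eqref{eq:chart} and Theorem~\ref{thm:prasolov} we can choose the maps $\Phi_P$ with constant Jacobian. Put $a(P)=\abs{F(P)}\approx\delta_P^2$.

If $P\in\mathcal P(A)$ for an $n$-arc $A$, then the triangle containing $P$ has a vertex $v$ with $\ell(v)\le\varepsilon s_n$ and $\psi(I_v)\cap A\neq\emptyset$. Cover $A$ by $\lceil1/\varepsilon\rceil$ arcs of length $\varepsilon s_n$. By \eqref{eq:packed}, the sum in \eqref{eq:masses} is at most $C\varepsilon s_n^2$, with $C$ independent of $\varepsilon$. So Theorem~\ref{thm:layers} applies when $\varepsilon$ is small.

The resulting extension has $J_h=1$ on each $G(P)$. The same holds on the central part, since $\abs\Y=\abs\D$. The triangle containing $P$ also has a vertex $v$ with $s_n\lesssim\ell(v)$. Therefore \eqref{eq:hbounds} gives
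\[
\int_\D\abs{Dh}^p\lesssim1+\sum_P\delta_P^2\,(s_n/\delta_P)^p\lesssim1+E_p(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(d)}]
Let $h$ be as in (a). The inequality $\abs{h(E)}\ge\int_EJ_h$, applied to a Borel set and to its complement, shows that $h$ preserves area. By \eqref{eq:inverse}, condition (b) holds with $g=h$.

Now let $g$ be as in (b), and put $\ell(v)=\diam g^{-1}(F(S_v))$. This is a size function. If $v$ occurs in the sum \eqref{eq:packed}, then $g^{-1}(F(S_v))$ lies in a disk of radius $C\abs A$ centred at a fixed point of $A$. Hence $\ell$ is packed.

Let $\tau_v$ be small and let $x_0\in\partial\D$ be a point of $\psi(I_v)$. If $7\ell_\psi(v)<t<\ell(v)/2$, the level set $\{\abs{g^{-1}-x_0}=t\}$ is a crosscut of $\Y$. It meets $F(S_v)$, and its endpoints bound a short arc that contains $F(I_v\times\{0\})$. Lemma~\ref{lem:crossing} and the coarea formula give
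\[
\big(\ell(v)/2-7\ell_\psi(v)\big)\,\delta_v\lesssim\int_{CB_v\cap\Y}\abs{Dg^{-1}} .
\]
Thus $E_p(\ell)<\infty$, by \eqref{eq:maximal} and Lemma~\ref{lem:inverse}.
\end{proof}

Call $\U\subset\V$ a \emph{lower set} if it contains all but finitely many vertices and contains every vertex below one of its elements. If $\U$ omits the top row, the upper boundary of $\bigcup_{v\in\U}S_v$ is a staircase. Let $\gamma(\U)$ be its image under $F$. Every point of the staircase is within bounded hyperbolic distance of a vertex outside $\U$, and the staircase has bounded hyperbolic length near each vertex. Together with Koebe's theorem this gives
\begin{equation}\label{eq:staircase}
\int_{\gamma(\U)}d^{1-p}\lesssim\sum_{v\notin\U}\delta_v^{2-p},\qquad
\abs{F(S_v)}\lesssim\sum_{u\text{ below }v}\delta_u^2 .
\end{equation}
Note also that for every size function and every fixed $c>0$,
\begin{equation}\label{eq:layercake}
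\sum_{n\ge1}2^{-np}\sum_{\ell(v)>c2^{-n}}\delta_v^{2-p}\lesssim E_p(\ell).
\end{equation}

\begin{proof}[Proof that {\rm(d)} implies {\rm(c)}]
The first part of (c) follows from Lemma~\ref{lem:inverse}, since $\ell_\psi\le\ell$. For large $n$ consider the lower set $\U_n=\{\ell\le c2^{-n}\}$, where $0<c<1$. For each dyadic arc $A$ of length $2^{-n}$, a subarc of $\gamma(\U_n)$ crosses the sector of $\varphi(A)$, and these subarcs do not overlap. Cover $3A$ by $\lceil3/c\rceil$ arcs of length $c\abs A$. By \eqref{eq:packed} and \eqref{eq:staircase}, the subarc cuts off area at most $Cc\abs A^2$. This is at most $\abs A^2$ if $c$ is small. Now \eqref{eq:areadouglas} follows from \eqref{eq:staircase} and \eqref{eq:layercake}.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(d)}]
Choose curves $\gamma_A$ that realize $\Lambda_p(\varphi(A),\abs A^2)$ up to an additive error of $1$. Since $p>1$, we have $\sum_A\abs A^p\int_{\gamma_A}d^{1-p}<\infty$. Define
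\[
\ell(v)=\max\Big(\abs{\psi(3I_v)},\ \sup\{\abs A:\gamma_A\cap F(S_v)\ne\emptyset\}\Big).
\]
Each $\gamma_A$ is compact in $\Y$, so $\ell$ is a size function. If $\ell(v)<2^{-n}$, then $F(S_v)$ lies in the union of the sets cut off by the curves $\gamma_A$ with $\abs A=2^{-n}$ and $A\cap\psi(I_v)\ne\emptyset$. This proves \eqref{eq:packed}.

By Lemma~\ref{lem:inverse}, the vertices with $\ell(v)=\abs{\psi(3I_v)}$ make a finite contribution to $E_p(\ell)$. For any other vertex, $\ell(v)=\abs A$ for an arc $A$ such that $\gamma_A$ meets $F(S_v)$ and $\psi^{-1}(A)\not\subset3I_v$. Then $F^{-1}(\gamma_A)$ has diameter at least $\tau_v$. In particular, $\gamma_A$ has hyperbolic diameter $\gtrsim1$.

For each arc $A$ that occurs in this way, choose disjoint balls $B_j=B(w_j,d(w_j)/10)$, centred on $\gamma_A$, such that the balls $5B_j$ cover $\gamma_A$. Put $H_A=\sum_jd(w_j)^{-1}\chi_{B_j}$. The curve has length $\gtrsim d(w_j)$ in $B_j$, so $\int H_A^p\lesssim\int_{\gamma_A}d^{1-p}$. Hence $H=\sup_A\abs AH_A$ belongs to $L^p$. The continuum supplied by Lemma~\ref{lem:crossing} is covered by balls $5B_j$ that lie in $C'B_v$, and the sum of their radii is $\gtrsim\delta_v$. Therefore $\ell(v)\delta_v\lesssim\int_{C'B_v}H$, and \eqref{eq:maximal} completes the proof.
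\end{proof}

\medskip
\emph{Step 3.} We now let the boundary map vary.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Up to bounded factors and an additive constant, the integral of $d^{1-p}$ over the ray that ends at $F(\xi,0)$ equals
\[
\Sigma(\xi)=\sum\{\delta_v^{2-p}:\xi\in\operatorname{int}I_v\}.
\]
Assume \eqref{eq:all}. Since $\ell_\psi\le1$, we have $E_p(\ell_\psi)\le\int_\T\Sigma\dt\psi<\infty$. Let $\gamma_n$ realize $\Lambda_p(\partial\Y,4^{-n})$ up to an error of $1$. Repeat the proof that (c) implies (d), with the single curve $\gamma_n$ in place of all the $\gamma_A$ with $\abs A=2^{-n}$. If $\ell(v)<2^{-n}$, then $F(S_v)$ lies outside $\gamma_n$, so $\ell$ is packed. The energy estimate is unchanged.

Conversely, assume that (d) holds for every boundary map. Suppose that $\Sigma$ is unbounded. Then for each $j\ge1$ there are finitely many vertices, with $\sum\delta_v^{2-p}\ge4^{jp}$, whose intervals $I_v$ all contain some interval $J_j$. Choose $\psi$ with $\abs{\psi(J_j)}\ge2^{-j-1}$ for all $j$. Then $E_p(\ell_\psi)=\infty$, a contradiction.

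It remains to prove the second condition in \eqref{eq:all}. For an arc $J\subset\T$ let $\V(J)=\{v:I_v\cap J\ne\emptyset\}$ and
\[
L(J,a)=\inf\Big\{\sum_{v\in\V(J)\setminus\U}\delta_v^{2-p}:\ \U\text{ a lower set},\ \sum_{v\in\V(J)\cap\U}\delta_v^2\le a\Big\}.
\]
We claim that every $\xi\in\T$ has a neighbourhood $J$ with $\sum_n2^{-np}L(J,k4^{-n})<\infty$ for some $k$. If not, there are nested arcs $J_k$ shrinking to $\xi$ and integers $N_k\uparrow\infty$ such that
\[
\sum_{n\le N_k}2^{-np}L(J_k,k4^{-n})\ge k .
\]
Choose $\psi$ with $\abs{\psi(J_k)}\le2^{-N_k}$ for all $k$, and let $\ell$ be given by (d). Let $k$ exceed the constant in \eqref{eq:packed}. For $n\le N_k$, the lower set $\{\ell\le2^{-n}\}$ competes for $L(J_k,k4^{-n})$. So \eqref{eq:layercake} gives $k\lesssim E_p(\ell)$, which is false for large $k$.

Cover $\T$ by finitely many such neighbourhoods $J$. For each $n$ take nearly optimal lower sets $\U_{J,n}$, and let $\U_n$ be the intersection of the lower sets $\U_{J,n}\cup(\V\setminus\V(J))$. Then
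\begin{equation}\label{eq:Un}
\sum_{v\in\U_n}\delta_v^2\le C4^{-n},\qquad\sum_n2^{-np}\sum_{v\notin\U_n}\delta_v^{2-p}<\infty .
\end{equation}
By \eqref{eq:staircase}, the curves $\gamma(\U_n)$ verify the second condition in \eqref{eq:all}, after a shift of the index.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:john}]
Suppose that every boundary map extends, and take $\U_n$ as in \eqref{eq:Un}. Let $b_k$ be the sum of $\delta_v^2$ over the vertices with $2^{-k-1}<\delta_v\le2^{-k}$. If $b_k>0$, let $n$ be the least index with $C4^{-n}\le b_k/2$. The vertices of this class that lie outside $\U_n$ contribute $\gtrsim2^{kp}b_k$ to the inner sum in \eqref{eq:Un}. Since the classes are disjoint, $\sum_k2^{kp}b_k^{1+p/2}<\infty$. For large $k$ we have $V(2^{-k})\lesssim\sum_{j\ge k-C}b_j$, and the discrete Hardy inequality gives \eqref{eq:minkowski}.

Conversely, assume \eqref{eq:minkowski}. Since $V(t)\gtrsim t$, we have $p<2$. By \eqref{eq:john},
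\begin{equation}\label{eq:johninverse}
E_p(\ell_\psi)\lesssim\sum_v\abs{\psi(I_v)}\,\tau_v^{\alpha(2-p)}\lesssim\sum_k2^{-k\alpha(2-p)}<\infty ;
\end{equation}
this uses only the John condition and $p<2$. Let $\delta_v^*$ be the supremum of $\delta_u$ over the vertices $u$ below $v$, so that $\delta_v^*\approx\delta_v$. Put
\[
\ell(v)=\max\big(\ell_\psi(v),\,V(2\delta_v^*)^{1/2}\big).
\]
The balls $B_v$ with $\ell(v)\le t$ all lie in one set $\{d<s\}$ of area at most $t^2$. So $\ell$ is a packed size function. Finally,
\[
\sum_vV(2\delta_v^*)^{p/2}\delta_v^{2-p}\lesssim1+\sum_{k\ge0}2^{kp}\,V(C2^{-k})^{1+p/2}<\infty .\qedhere
\]
\end{proof}

\medskip
\emph{Step 4.} In the compressible case we use the smallest size function and choose the masses instead.

\begin{proof}[Proof of Theorem~\ref{thm:neohookean}]
Suppose that $\mathcal E_{p,q}[h]<\infty$. Then \eqref{eq:douglas} holds by \cite{KOX}. For $q<\infty$ we have $(r-1)p/(p-r)=q$. So \eqref{eq:inverse} and H\"older's inequality give $h^{-1}\in\W^{1,r}(\Y,\C)$. For $q=\infty$ this is immediate from \eqref{eq:inverse}.

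Conversely, assume both conditions. Then $E_r(\ell_\psi)<\infty$ by Lemma~\ref{lem:inverse}. Form the layers of $\ell_\psi$ with $K=8$, $\varepsilon=1/80$ and $n_0$ large. For an $n$-arc $A$ put $\lambda(A)=\sum_{P\in\mathcal P(A)}\delta_P$. We claim that
\begin{equation}\label{eq:lambda}
\sum_{n\ge n_0}\ \sum_{n\text{-arcs }A}s_n^{2-p}\lambda(A)^p<\infty .
\end{equation}

Let $P\in\mathcal P(A)$. Its triangle has vertices $v,v'$ with $\abs{\psi(I_v)}\le\varepsilon s_n$ and $\abs{\psi(I_{v'})}>\varepsilon s_{n+1}$. The point $\xi_v$ divides $I_v\cup I_{v'}$ into two intervals. One of them, say the right one, has an image under $\psi$ of length at least $\varepsilon s_{n+1}/2$. Take
\[
x'\in\psi(\xi_v)+[0,\varepsilon s_{n+1}/2],\qquad x\in\psi(\xi_v)-[s_n,2s_n].
\]
Then $\psi^{-1}(x')$ is within $C\tau_v$ of $\xi_v$, and its distance from $\psi^{-1}(x)$ is at least $\tau_v$. Hence the hyperbolic geodesic from $\varphi(x)$ to $\varphi(x')$ passes within bounded hyperbolic distance of $F(v)$. Such pairs $(x,x')$ have measure $\gtrsim s_n^2$ and lie in
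\[
R_A=\{(x,x'):\ x\in9A,\ s_n\le\abs{x-x'}\le3s_n\}.
\]
A triangle contains at most one piece of each layer. So for a fixed geodesic, the sum of $\delta_P$ over the pieces of the $n$-th layer near it is bounded by a multiple of its Euclidean length. By the Gehring--Hayman theorem \cite[Theorem 4.20]{Po}, that length is $\lesssim d_\Y(\varphi(x),\varphi(x'))$. Consequently
\[
s_n^2\,\lambda(A)\lesssim\iint_{R_A}d_\Y(\varphi(x),\varphi(x'))\dt x\dt x' .
\]
The sets $R_A$ have bounded overlap, so Jensen's inequality and \eqref{eq:douglas} give \eqref{eq:lambda}.

For a piece $P$ of the $n$-th layer, let $\kappa(P)$ be the largest of the numbers
\[
\Big(\frac{s_n}{t_P^3\,\delta_P}\Big)^{q/(p+q)}\quad\text{and}\quad\frac{\lambda(A)}{s_n},\ \text{ where }P\in\mathcal P(A).
\]
For $q=\infty$ the exponent is $1$. We claim that
\begin{equation}\label{eq:kappa}
\sum_Ps_n\delta_P\,\kappa(P)^{p-1}<\infty .
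\end{equation}
The numbers $\lambda(A)/s_n$ contribute at most the sum \eqref{eq:lambda}. Since $(p-1)q/(p+q)=r-1$, the first number contributes the terms
\[
s_n^r\,\delta_P^{2-r}\,t_P^{-3(r-1)}=8^{-(n-n_*)}\,s_{n_*}^r\,\delta_P^{2-r}.
\]
Their sum is $\lesssim E_r(\ell_\psi)$, which proves \eqref{eq:kappa}.

Replace $\kappa(P)$ by $\sup_{P'}M^{-\rho(P,P')}\kappa(P')$, where $\rho$ is now the graph distance between pieces. The weights $s_n\delta_P$ of neighbours are comparable, so \eqref{eq:kappa} persists if $M$ is large. After this change, neighbours have comparable $\kappa$. Put
\[
a(P)=c_0s_n\delta_P/\kappa(P).
\]
Then \eqref{eq:masses} holds, because $\kappa(P)\ge\lambda(A)/s_n$ on $\mathcal P(A)$. Apply Theorem~\ref{thm:layers} and take $\Phi_P=F\circ\Pi_P$. By \eqref{eq:hbounds}, on $G(P)$ we have
\[
\abs{Dh}\lesssim\kappa(P),\qquad J_h\gtrsim t_P^3\,\delta_P\,\kappa(P)/s_n\ge\kappa(P)^{-p/q}.
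\]
If $q=\infty$, this says that $J_h\gtrsim1$. In all cases the energy is bounded by a multiple of $1+\sum_Pa(P)\kappa(P)^p$, which is finite by \eqref{eq:kappa}.
\end{proof}

\section{Proof of Theorem~\ref{thm:layers}}\label{sec:layers}

We use the following lemma, which is proved in Section~\ref{sec:cell}. Its constant does not depend on the number of polygons.

\begin{lemma}\label{lem:cell}
Let $T$ be a closed topological disk obtained by gluing finitely many regular polygons side to side. Suppose that each polygon has at most five sides, all of unit length, and that every vertex lies on $\partial T$ and belongs to at most $N$ polygons. Let the polygons have masses $a(P)>0$ with sum $1$, such that $a(P)\le Na(P')$ whenever $P$ and $P'$ share a vertex. Let $\Omega$ be an $N$-disk of area $1$, and let $\beta\colon\partial T\to\partial\Omega$ be a Lipschitz homeomorphism such that
\[
a(P)/N\le\abs{\beta'}\le N\qquad\text{a.e. on each side of $P$ that lies in }\partial T .
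\]
Then $\beta$ extends to a homeomorphism $T\to\overline\Omega$ which, on each polygon $P$, is $C(N)$-Lipschitz and has Jacobian of absolute value $a(P)/\abs P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
We identify each piece $P$ with $P^\sharp$, so that all edges have unit length. Put $z_{n,i}=(i+\frac12)s_n\in\T$. Since $K$ is even, any two distinct points among the $z_{n-1,i}$ and the $z_{n,j}$ are at least $s_n/2$ apart.

\medskip
\emph{Cells in the annulus.}
Let $\Xi_n$ be the finite set of abscissae of the vertices of level less than $n$. Start from the dyadic intervals of length $1/16$, and bisect an interval $I$ as long as the vertex $u$ with $I_u=I$ has level less than $n$. The intervals at which this stops are exactly those between consecutive points of $\Xi_n$. Their images under $\psi$ have length at most $\varepsilon s_n$. So we may choose $\xi_{n,i}\in\Xi_n$ with
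\begin{equation}\label{eq:xi}
\abs{\psi(\xi_{n,i})-z_{n,i}}\le\varepsilon s_n\le s_{n+1}/10 .
\end{equation}

The vertical line through $\xi_{n,i}$ meets each of $C_n$ and $C_{n+1}$ once, and between them it consists of edges of pieces. These segments, which we call \emph{walls}, cut the $n$-th layer into closed disks $T_{n,i}$, called \emph{cells}. A cell is bounded by two walls, an arc of $C_n$ and an arc of $C_{n+1}$. Let $m_{n,i}$ be the total mass of its pieces. By \eqref{eq:masses} and \eqref{eq:xi},
\[
m_{n,i}\le2c_0s_n^2 .
\]

The interior vertices of $T_{n,i}$ are points of $\V$ of level $n$. On each vertical line that contains such a vertex, take the segment from the highest one down to $C_{n+1}$. We call it a \emph{slit}, and its lower end its \emph{foot}. Slits consist of edges and are pairwise disjoint. If the cell is cut open along its slits, the result is a disk with all its vertices on the boundary.

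\medskip
\emph{Cells in the disk.}
Put $\sigma_{n,i}=\min(m_{n,i-1},m_{n,i})/(10s_n)$. We construct $1$-Lipschitz functions $g_n\colon\T\to[0,s_n/20]$ and points $x_{n,i}$ with
\begin{equation}\label{eq:x}
\abs{x_{n,i}-z_{n,i}}\le s_{n+1}/10 .
\end{equation}
On $I=[x_{n,i},x_{n,i+1}]$, with $m=m_{n,i}$ and $s=s_n$, the difference $b=g_n-g_{n+1}$ will satisfy
\begin{equation}\label{eq:b}
\begin{gathered}
\int_Ib=m,\qquad b(x_{n,i})=\sigma_{n,i},\qquad b(x_{n,i+1})=\sigma_{n,i+1},\\
\abs{b'}\le C\,\frac m{s^2},\qquad b(x)\ge\frac m{Cs^2}\dist(x,\partial I),
\end{gathered}
\end{equation}
with an absolute constant $C$.

Suppose that $g=g_{n+1}$ is given, and drop the index $n$. Let $x_i$ be a maximum point of $g(x)-\frac12\abs{x-z_i}$. Then $\abs{x_i-z_i}\le2\max g$, which gives \eqref{eq:x}. Moreover,
\[
g(x)\le g(x_i)+\tfrac12\abs{x-x_i}\qquad\text{for all }x .
\]
On $I=[x_i,x_{i+1}]$ consider the tent
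\[
k(x)=\min\big(g(x_i)+\tfrac34(x-x_i),\ g(x_{i+1})+\tfrac34(x_{i+1}-x)\big).
\]
It satisfies $\frac14\dist(x,\partial I)\le k-g\le\frac74\dist(x,\partial I)$. Let $l$ be affine on $I$, with values $\sigma_i$ and $\sigma_{i+1}$ at the endpoints. Define
\[
g_n=(1-\theta)g+\theta k+l\qquad\text{on }I,
\]
where $\theta$ is determined by $\int_I(g_n-g)=m$. Since $0.9s\le\abs I\le1.1s$, we have $\int_Il\le m/2$. Hence
\[
m/\abs I^2\le\theta\le16\,m/\abs I^2,\qquad\abs{l'}\le\theta/4 .
\]
If $c_0$ is small, then $\theta\le1$, and the Lipschitz constant of $g_n$ is at most $(1-\theta)+\frac34\theta+\frac14\theta=1$. The properties \eqref{eq:b} follow. Also $b\le Cc_0s_n$, so $g_n\le s_n/20$ if $c_0$ is small.

To start the recursion, set $g_{M+1}=0$ for a large $M$. Then let $M\to\infty$ along a diagonal subsequence on which all $g_n$ and $x_{n,i}$ converge. The stated properties pass to the limit. The closed regions
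\[
\Omega_{n,i}=\{(x,y):\ x_{n,i}\le x\le x_{n,i+1},\ g_{n+1}(x)\le y\le g_n(x)\}
\]
have areas $m_{n,i}$ and tile $\{0<y\le g_{n_0}(x)\}$.

\medskip
\emph{The map on the boundaries of the cells.}
For a slit $\varsigma$ let $a(\varsigma)$ be the total mass of the pieces that have a side on it. Let $e$ be a boundary edge of a cell $T$ of mass $m$, and let $P\subset T$ be the piece containing $e$. Put
\[
\omega_T(e)=\frac1m\Big(a(P)+\sum_\varsigma a(\varsigma)\Big),
\]
where the sum is over the slits of $T$ whose foot is an endpoint of $e$. Then $\sum_e\omega_T(e)\lesssim1$.

On $C_n$ mark the endpoints of the walls of the layers $n-1$ and $n$. Send them to the points of the graph of $g_n$ above the corresponding $x_{n-1,i}$ and $x_{n,j}$. By \eqref{eq:xi} and \eqref{eq:x} this preserves the cyclic order, and consecutive images have abscissae between $s_n/4$ and $2s_n$ apart.

Between consecutive marked points, map $C_n$ onto the graph so that the abscissa is linear on each edge $e$. Let its increment along $e$ be proportional to $\omega_T(e)+\omega_{T'}(e)$, where $T$ and $T'$ are the two cells adjacent to $e$. For $n=n_0$ use only the lower layer. The increment is then $\lesssim s_n$, and it is at least a constant multiple of $s_n\omega_T(e)$ for each adjacent cell $T$.

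Map the wall over $\xi_{n,i}$ onto the vertical segment of length $\sigma_{n,i}$ over $x_{n,i}$. Do this linearly on each edge, with lengths proportional to the sum of the two adjacent masses. Neighbours have comparable masses, so these sums add up to at most $C\min(m_{n,i-1},m_{n,i})$. Thus an edge of a piece $P$ on the wall receives length $\gtrsim a(P)/s_n$.

We have now defined compatible homeomorphisms $G\colon\partial T_{n,i}\to\partial\Omega_{n,i}$.

\medskip
\emph{Filling a cell.}
Fix $T=T_{n,i}$, and write $m=m_{n,i}$ and $s=s_n$. The map
\[
\mathcal N(x,y)=\Big(\frac{x-x_{n,i}}s,\ \frac sm\,\big(y-g_{n+1}(x)\big)\Big)
\]
has Jacobian $1/m$, and its inverse is $Cs$-Lipschitz. By \eqref{eq:b}, the region $\Omega=\mathcal N(\Omega_{n,i})$ has area $1$ and lies under a $C$-Lipschitz graph over a segment of length $\approx1$. The height of the graph is at least a constant times the distance to the ends of the segment. So the interior of $\Omega$ is an $L$-disk with an absolute constant $L$. By construction, the speed of $\mathcal N\circ G$ on each edge $e$ of $\partial T$ is $\lesssim1$ and $\gtrsim\omega_T(e)$. The feet of the slits are sent to the flat bottom of $\Omega$.

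We next describe a \emph{fold}. Let $\Delta$ be the triangle with vertices $(\pm2,0)$ and $(0,2)$. By Theorem~\ref{thm:prasolov}, its right half has an area-preserving bi-Lipschitz self-map that fixes the hypotenuse pointwise and maps the segments
\[
[(0,2),(0,0)],\qquad[(0,0),(1,0)],\qquad[(1,0),(2,0)]
\]
linearly onto
\[
[(0,2),(0,1)],\qquad[(0,1),(0,0)],\qquad[(0,0),(2,0)].
\]
Extend it by symmetry. We obtain an area-preserving Lipschitz homeomorphism of $\Delta$ onto $\Delta$ cut open along $[(0,0),(0,1)]$. It is the identity on the two upper sides and changes boundary speeds by bounded factors.

Flatten $\Delta$ by a fixed vertical scaling. For each slit $\varsigma$, place in $\Omega$ a copy of the flattened triangle, scaled by $c\,a(\varsigma)/m$, with its base centred at the image of the foot. Both edges at the foot have images of length $\gtrsim a(\varsigma)/m$. So for a small fixed $c$ these triangles are disjoint and lie in $\Omega$. Let $\Psi$ be the fold in each of them and the identity elsewhere. It maps $\Omega$ onto $\Omega$ cut open along vertical segments, one for each slit. It preserves area and is $C$-Lipschitz.

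Map each slit $\varsigma$ onto its vertical segment, linearly on each edge, with lengths proportional to the sum of the two adjacent masses. Use $\mathcal N\circ G$ on $\partial T$. Composing with $\Psi^{-1}$, we obtain a homeomorphism $\beta$ from the boundary of the cut cell onto $\partial\Omega$. It satisfies the hypotheses of Lemma~\ref{lem:cell} for the masses $a(P)/m$, with $N$ independent of the cell. Let $\tilde G$ be the extension given by the lemma.

The map $\Psi\circ\tilde G$ takes the same values on the two sides of each slit. Hence
\[
G=\mathcal N^{-1}\circ\Psi\circ\tilde G
\]
is a homeomorphism of $T$ onto $\Omega_{n,i}$ with the prescribed boundary values. It preserves orientation, because its boundary values do. On each piece it is $Cs_n$-Lipschitz and has Jacobian $a(P)/\abs{P^\sharp}$.

These maps fit together to a homeomorphism of the union of the layers onto $\{0<y\le g_{n_0}(x)\}$. If $(\xi,\tau)$ lies in the $n$-th layer, then $G(\xi,\tau)$ is within $Cs_n$ of $(\psi(\xi),0)$. Since $n\to\infty$ uniformly as $\tau\to0$, the map extends by $\psi$ to a homeomorphism of the closed annuli.
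\end{proof}

\section{Proof of Lemma~\ref{lem:cell}}\label{sec:cell}

\begin{proof}
All constants in this proof depend only on $N$. Triangulate the polygons by diagonals, and spread the mass of each polygon uniformly over it. Since $T$ has no interior vertices, the triangles are glued in the pattern of a tree.

\medskip
\emph{Core and collar.}
In each triangle take a thin polygonal neighbourhood of its centre and of the segments from the centre to the midpoints of its interior sides. Let it meet each interior side in its middle fifth and avoid the boundary sides. We make this choice once for each of the finitely many types of triangle. The union $T_0$ of these polygons is a disk, the \emph{core}. It has mass $m_0\approx1$. It can be triangulated without interior vertices by triangles of finitely many shapes.

The rest of $T$ is an annulus, the \emph{collar}. Cut it by a segment from the midpoint of each boundary side to the core. This leaves one region $W_v$ for each vertex $v$ of $T$. It consists of a bounded number of polygons of finitely many shapes. They have comparable masses, and consecutive ones share a segment issuing from $v$.

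By Theorem~\ref{thm:prasolov}, we can map these polygons with constant Jacobians onto consecutive sectors of a half disk, with angles proportional to their masses, linearly on the shared segments. A second application maps the half disk onto a unit square, linearly on the two cuts. In this way the collar is identified with a cylinder
\[
(\R/k\Z)\times[0,1]\ni(t,\sigma),
\]
where $k$ is the number of vertices and $\sigma=0$ corresponds to $\partial T_0$. The identification is uniformly bi-Lipschitz on each square. The mass becomes $\varrho(t)\dt t\dt\sigma$, where $\varrho\le1$ is constant on each square and comparable to the masses of the polygons at the corresponding vertex.

\medskip
\emph{The core.}
We map $T_0$ onto an equilateral triangle of area $m_0$. Each side $e$ in the triangulation of $T_0$ will be handled together with the part $T_e$ of the core that lies beyond it. We start with a boundary side, for which $T_e=T_0$, and with the equilateral triangle. Suppose that $T_e$ has been assigned a triangle $b_0zb_2$ whose area is the mass of $T_e$. The endpoints of $e$ go to $b_0$ and $b_2$, and its midpoint goes to $z$.

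Let $\Delta\subset T_e$ be the triangle adjacent to $e$, and let $\mu$ be its mass. Let $e_1,e_2$ be its other sides, and let $\mu_1,\mu_2\ge0$ be the masses beyond them. Choose successively:
\begin{itemize}
\item the point $z_0$ of $b_0zb_2$ for which $b_0zz_0$ and $zb_2z_0$ have area $\mu/6$;
\item the point $b_1\in[b_0,b_2]$ for which $b_0z_0b_1$ has area $\mu/3+\mu_1$, so that $b_1z_0b_2$ has area $\mu/3+\mu_2$;
\item for $j=1,2$, the point $z_j$ of $b_{j-1}z_0b_j$ for which $b_{j-1}z_0z_j$ and $z_0b_jz_j$ have area $\mu/6$.
\end{itemize}
Send the centre of $\Delta$ to $z_0$, its third vertex to $b_1$, and the midpoint of $e_j$ to $z_j$. Extend affinely to the six triangles of the barycentric subdivision. Each of them has an image of area $\mu/6$.

The remaining triangle $b_{j-1}z_jb_j$ has area $\mu_j$, and we assign it to $T_{e_j}$. If $\mu_j=0$, then $z_j$ is the midpoint of $[b_{j-1},b_j]$ and nothing remains.

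The recursion ends with a mass-preserving homeomorphism of $T_0$ onto the equilateral triangle. All image triangles have diameter $\lesssim1$, so the map is $C$-Lipschitz on each triangle of $T_0$. A side of an image triangle of area $\mu/6$ has length $\gtrsim\mu$. So the speed on $\partial T_0$ is $\gtrsim\varrho$.

By Theorem~\ref{thm:prasolov}, we may replace the equilateral triangle by the round disk of area $m_0$ centred at the origin. Outside this disk we use the area-preserving coordinates
\[
(\theta,\eta)\longmapsto\big((m_0+\eta)/\pi\big)^{1/2}e^{2\pi i\theta},\qquad\theta\in\T,\quad\eta\ge0 .
\]
After a reflection if necessary, the boundary values of the core are given by $\theta=A(t)$, where
\[
A(t+k)=A(t)+1,\qquad\varrho\lesssim A'\lesssim1 .
\]

\medskip
\emph{The twist.}
Choose a bi-Lipschitz parametrization $\omega\colon\T\to\partial\Omega$ oriented so that $\beta(t,1)=\omega(B(t))$ with $B$ increasing. Then $B(t+k)=B(t)+1$ and $\varrho\lesssim B'\lesssim1$. The oscillation of $B-A$ is at most one. After adding an integer to $B$, we may assume that
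\[
1\le B-A\le3 .
\]
Put $R(t)=\int_0^t\varrho/(B-A)$, and map the collar by
\[
\theta=(1-\sigma)A(t)+\sigma B(t),\qquad\eta=R\big(A^{-1}(\theta)\big)-R(t).
\]
This map is well defined on the cylinder and agrees with the map of the core at $\sigma=0$. Since $R'\le\varrho$, the functions $R\circ A^{-1}$ and $R\circ B^{-1}$ are $C$-Lipschitz. Hence the map is $C$-Lipschitz. It is injective, because $(\theta,\eta)$ determines $R(t)$, then $t$, and then $\sigma$. It preserves mass, because
\[
\mathrm d\theta\wedge\mathrm d\eta=-R'(t)\dt\theta\wedge\mathrm dt=\varrho(t)\dt t\wedge\mathrm d\sigma .
\]
Its image is
\[
\big\{0\le\eta\le R(A^{-1}(\theta))-R(B^{-1}(\theta))\big\},
\]
and the point $(t,1)$ goes to the point of the outer boundary with $\theta=B(t)$.

The images of the core and the collar together form a closed star-shaped region $\Omega_0$ of area $1$. Its radial function is $C$-Lipschitz and comparable to $1$. The map that sends the point of $\partial\Omega_0$ with angle $\theta$ to $\omega(\theta)$ is therefore $C$-bi-Lipschitz. By Theorem~\ref{thm:prasolov} it extends to an area-preserving $C$-bi-Lipschitz map of $\Omega_0$ onto $\overline\Omega$. The composition is the required extension of $\beta$.
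\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1977), 337--403.

\bibitem{Ba2} J. M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 315--328.

\bibitem{BR} T. Biedl and L. E. Ruiz Vel\'azquez, \emph{Drawing planar 3-trees with given face areas}, Comput. Geom. 46 (2013), 276--285.

\bibitem{BJKXZ} O. Bouchala, J. J\"a\"askel\"ainen, P. Koskela, H. Xu and X. Zhou, \emph{Homeomorphic Sobolev extensions of parametrizations of Jordan curves}, arXiv:2408.00506.

\bibitem{DM} B. Dacorogna and J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 1--26.

\bibitem{FK} J. Fischer and O. Kneuss, \emph{Bi-Sobolev solutions to the prescribed Jacobian inequality in the plane with $L^p$ data}, arXiv:1408.1587.

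\bibitem{Ha} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Regularity of the inverse of a planar Sobolev homeomorphism}, Arch. Ration. Mech. Anal. 180 (2006), 75--95.

\bibitem{IOPR} T. Iwaniec, J. Onninen, P. Pankka and T. Radice, \emph{A neohookean model of plates}, arXiv:2004.03381.

\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains}, arXiv:2004.09669.

\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.

\bibitem{KO1} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions}, arXiv:1812.02085.

\bibitem{KO2} A. Koski and J. Onninen, \emph{Bi-Sobolev extensions}, arXiv:2211.08498.

\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.

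\bibitem{MSZ} J. Mal\'y, D. Swanson and W. P. Ziemer, \emph{The co-area formula for Sobolev mappings}, Trans. Amer. Math. Soc. 355 (2003), 477--492.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Pr} M. Prasolov, \emph{Schoenflies problem for area-preserving biLipschitz mappings}, arXiv:2508.00184.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Schoenflies solutions of conformal boundary values may fail to be Sobolev}, arXiv:1808.10392.

\end{thebibliography}

\end{document}
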